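\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{query}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tN}{\widetilde{N}}

\begin{document}
\title[The universal abelian variety]{Smoothness and flatness for
compactifications of the universal abelian variety}
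\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The toroidal compactifications of the universal abelian variety
constructed by Faltings and Chai can be chosen to be smooth, and they
can be chosen to be equidimensional over the compactified moduli
space. This note settles the problem of whether both can be arranged
at once. Without level structure, they can if and only if $g\leq 2$.
With level $n$ structure, it is necessary that every positive integer
up to $g/3+1$ divide $n$, and it is sufficient that $n$ be divisible
by a constant depending only on $g$.

The obstruction comes from torsion points fixed by automorphisms, and
it is not confined to toroidal total spaces. I show that every regular
compactification of the universal family over a smooth toroidal
compactification of the stack $\cA_g$ has a fiber of dimension greater
than $g(g-3)/8$. In particular, none is flat when $g\geq 11$.
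\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $\cA_{g,n}$ denote the complex moduli stack of principally
polarized abelian $g$-folds with full level $n$ structure. For
$s\geq 1$, let $\pi:\cX^s\to\cA_{g,n}$ be the $s$-th fiber power of the
universal abelian variety. Faltings and Chai compactify $\pi$ by means
of the following data (\cite[Ch.~VI, \S1]{FC}; see also
\cite[\S3]{EV}).

Let $X$ be a lattice of rank $g$. Write $B$ for the lattice of integral
symmetric bilinear forms on $X$, and regard such a form also as a map
$X\to X^*$. Let $C\subset B_\R$ be the cone of positive semi-definite
forms with rational radical, and set
\[
\tC:=\{(b,u_1,\ldots,u_s): b\in C,\ u_j\in b(X_\R)\}.
\]
The group $G:=\GL(X)$ acts on $C$. The group $\tG:=G\ltimes X^s$ acts
on $\tC$, with $(x_j)\in X^s$ sending $u_j$ to $u_j+bx_j$. A
\emph{fan} is a set of rational polyhedral cones, closed under taking
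faces, whose relative interiors are disjoint. An \emph{admissible pair}
consists of a $G$-invariant fan $\Sigma$ with support $C$ and a
$\tG$-invariant fan $\tS$ with support $\tC$, each with finitely many
orbits, such that the projection $f:\tC\to C$ maps every cone of $\tS$
into a cone of $\Sigma$.

The level enters through the lattices $N:=nB$ and
$\tN:=nB\oplus (X^*)^s$. At level $n$, an admissible pair is
\begin{enumerate}
\item[(i)] \emph{smooth} if every cone of $\Sigma$ (resp.\ $\tS$) is
  generated by part of a basis of $N$ (resp.\ $\tN$);
\item[(ii)] \emph{equidimensional} if $f$ maps every cone of $\tS$ onto
  a cone of $\Sigma$;
\item[(iii)] \emph{semistable} if it is smooth and equidimensional, and
  $f$ maps primitive generators of rays to primitive generators of
  rays.
\end{enumerate}
The pair determines a compactification
$\bar\pi:\overline{\cX^s}\to\overline{\cA}_{g,n}$. Condition (i) says
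that its source and target are smooth. Given (i), condition (ii) says
that $\bar\pi$ is flat, and (iii) adds that the fibers are reduced
\cite[\S\S4--5]{AK}.

\begin{query}\label{q}
For which $g$, $s$ and $n$ is there an admissible pair which is both
smooth and equidimensional at level $n$?
\end{query}

The problem goes back to \cite[Ch.~VI, \S1]{FC}. Either property can be
obtained by subdividing, but the subdivision that gives one tends to
destroy the other. Namikawa's family \cite{Na} is equidimensional and
singular. Esnault and Viehweg \cite{EV} work with a smooth family and
allow for non-flat fibers. Engel, de Gaay Fortman and Schreieder
\cite{EGS}, who survey the history, obtain both properties over certain
boundary charts. The existence of a smooth equidimensional pair for
every $g$ is asserted in \cite{Ya}, with a reference to reduction
theory. It turns out that there is an arithmetic obstruction.

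\begin{theorem}\label{nec}
Suppose that, for some $s\geq 1$, there is an admissible pair which is
smooth and equidimensional at level $n$. Then $n$ is divisible by
\[
\lcm\bigl(1,2,\ldots,\lfloor g/3\rfloor+1\bigr).
\]
\end{theorem}

By the prime number theorem, the level must therefore be at least
$e^{g/3+o(g)}$. On the other hand, a sufficiently divisible level
removes every obstruction.

\begin{theorem}\label{suf}
For each $g$ there is a positive integer $n_0$ such that, for every
multiple $n$ of $n_0$ and every $s\geq 1$, there is an admissible pair
which is semistable at level $n$. For $g\leq 2$ one can take $n_0=1$.
\end{theorem}

\begin{corollary}\label{cor}
Let $s\geq 1$. A smooth equidimensional admissible pair exists at level
$1$ if and only if $g\leq 2$. The same holds at every odd level.
\end{corollary}

\begin{proof}
For $g\geq 3$, Theorem~\ref{nec} forces the level to be even. For
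$g\leq 2$, apply Theorem~\ref{suf}.
\end{proof}

The main input to Theorem~\ref{suf} is the polyhedral semistable
reduction theorem of Adiprasito, Liu and Temkin \cite{ALT}. That
theorem alters the lattices of the base. What has to be added is that
the alteration can be replaced by a change of level, equivariantly and
for all $s$ at once.

One might hope to avoid the obstruction by allowing a total space which
is not toroidal. Fix a smooth toroidal compactification
$\overline{\cA}_{g,n}$. By a \emph{regular compactification} of $\pi$ I
mean a proper representable morphism
$\overline{W}\to\overline{\cA}_{g,n}$, with $\overline W$ smooth and
connected, which restricts to $\pi$ over $\cA_{g,n}$.

\begin{theorem}\label{big}
Let $\overline W\to\overline{\cA}_{g,n}$ be a regular compactification
of $\pi$. Suppose either that $n=1$, or that $n$ is odd and the
inversion of $\cX^s$ extends to $\overline W$. Then some fiber has
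dimension greater than $g(g-3)/8$. In particular, $\overline W$ is not
flat over $\overline{\cA}_{g,n}$ if $g\geq 8s+3$.
\end{theorem}

Theorems~\ref{nec} and~\ref{big} rest on the same observation. The
fixed locus of a finite group acting on a smooth variety is smooth. So
a regular compactification resolves, all at the same time, a collection
of finite covers of the base defined by torsion points. At a deepest
boundary point a counting argument shows that one of these covers is
singular, and for large $g$ all of its resolutions have large fibers.
The failure of simultaneous resolution for finite covers was discovered
by Abhyankar \cite{Ab}. The cones fixed by $-1$ were studied at even
level in \cite[\S3]{EV}, for a different purpose.

The three theorems are proved in Sections~\ref{snec}, \ref{ssuf}
and~\ref{sbig}. Section~\ref{exs} contains the construction for
$g\leq 2$, an example with $g=3$, and two variants of
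Question~\ref{q} which I leave open.

\section{Proof of Theorem~\ref{nec}}\label{snec}

Fix a pair $(\Sigma,\tS)$ which is smooth and equidimensional at level
$n$. The finiteness of the number of orbits will not be used in this
section. Write $\sigma^\circ$ for the relative interior of a cone
$\sigma$.

\begin{lemma}\label{fix}
Let $\Gamma\subset G$ be a finite subgroup with $X^\Gamma=0$. Then
$B^\Gamma$ has a basis $b_1,\ldots,b_r$ with the following property.
Suppose $y\in X_\Q$ and $\gamma y-y\in X$ for all $\gamma\in\Gamma$.
Then the sum of the cyclic subgroups of $X^*_\Q/X^*$ generated by
$nb_1y,\ldots,nb_ry$ is direct.
\end{lemma}

\begin{proof}
The positive definite invariant forms make up a non-empty open subset
of $B_\R^\Gamma$, and $\Sigma$ is countable. So there is a cone
$\sigma\in\Sigma$ such that $\sigma^\circ$ contains a non-empty open
subset of $B_\R^\Gamma$. This cone is stable under $\Gamma$, which
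therefore permutes its primitive generators. Let $S_1,\ldots,S_r$ be
the sums of the generators in the various orbits. A linear combination
of the generators is invariant exactly when its coefficients are
constant on orbits. Since $\sigma$ is smooth, it follows that the $S_i$
generate the cone $\sigma\cap B_\R^\Gamma$ and form a basis of
$N^\Gamma$. Set $b_i:=S_i/n$.

Given $y$, let $t_y$ be the linear map which replaces $u_1$ by $u_1+by$
and fixes $b,u_2,\ldots,u_s$. For $\gamma\in\Gamma$ we have
$t_y\gamma t_y^{-1}=t_{y-\gamma y}\gamma$. So
$\Gamma_y:=t_y\Gamma t_y^{-1}$ is a subgroup of $\tG$. As $\Gamma$ has
no invariants in $X_\R^*$, the fixed subspace of $\Gamma_y$ is
\[
L=\{(b,by,0,\ldots,0): b\in B_\R^\Gamma\}.
\]
By countability again, there is a cone $\tau\in\tS$ such that
$\tau^\circ$ contains a non-empty open subset of $L$ lying over
$\sigma^\circ$. As before, $\tau$ is stable under $\Gamma_y$, and the
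orbit sums $T_1,\ldots,T_r$ of its generators generate $\tau\cap L$ and
form a basis of $\tN\cap L$.

By equidimensionality $f(\tau)$ is a cone of $\Sigma$. Its relative
interior meets $\sigma^\circ$, so $f(\tau)=\sigma$. Averaging over
$\Gamma_y$ gives $f(\tau\cap L)=\sigma\cap B_\R^\Gamma$. Since $f$ is
injective on $L$, it matches up the extremal rays of these two cones.
After reordering, $f(T_i)=m_iS_i$ for positive integers $m_i$. Hence
\[
\{b\in N^\Gamma: by\in X^*\}=f(\tN\cap L)=\bigoplus_i\Z\, m_iS_i .
\]
Thus, for integers $k_i$, the sum $\sum k_iS_iy$ lies in $X^*$ only if
each of its terms does.
\end{proof}

\begin{lemma}\label{restrict}
If there is a smooth equidimensional pair at level $n$ in rank $g$,
then there is one in every rank $g'\leq g$.
\end{lemma}

\begin{proof}
Write $X=X'\oplus X''$ with $X'$ of rank $g'$, and let $e_1,e_2,\ldots$
be a basis of $X''$. The linear function $\sum b(e_i,e_i)$ is
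non-negative on $C$ and on $\tC$. Its zero sets there are the
corresponding cones for $X'$. So each of these zero sets is the support
of a subfan. The two subfans are smooth, equidimensional and invariant
under $\GL(X')\ltimes (X')^s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nec}]
Let $m=p^a$ be a prime power with $3(m-1)\leq g$, and suppose that $m$
does not divide $n$. By Lemma~\ref{restrict} we can assume that
$g=3(m-1)$.

First let $m=2$, so that $g=3$ and $n$ is odd. Apply Lemma~\ref{fix} to
$\Gamma=\{\pm1\}$ and $y=x/2$ with $x\in X$. We get a basis
$b_1,\ldots,b_6$ of $B$ such that, for every $x\in X/2X$, the non-zero
terms of the sequence $b_1x,\ldots,b_6x$ in $X^*/2X^*$ are linearly
independent. Count the pairs $(i,x)$ with $b_ix\neq0$. Each of the
seven non-zero $x$ occurs at most three times, so there are at most
$21$ pairs. But each $b_i$ is non-zero modulo $2$, so it is non-zero on
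at least four vectors $x$. This gives at least $24$ pairs, a
contradiction.

Now let $m\geq3$. Set $R:=\Z[T]/(1+T+\cdots+T^{m-1})$, identify $X$
with $R^3$, and let $\Gamma$ be generated by multiplication by $T$. The
element
\[
\theta:=\sum_{i=0}^{m-2}(m-1-i)T^i
\]
satisfies $(1-T)\theta=m$. In particular, $X^\Gamma=0$. Set
$V:=X/(p,1-T)X=\F_p^3$. For $b\in B^\Gamma$, define
\[
\beta_b(x,x'):=b(\theta x,x')\bmod p .
\]
I claim that $b\mapsto\beta_b$ maps $B^\Gamma$ onto the
three-dimensional space of alternating forms on $V$.

To see this, write $x=(1-T)z$ with $z=\theta x/m$. The invariance of
$b$ gives $b(x,x)=2b(z,z)-2b(z,Tz)=2b(z,x)$. So
$2b(\theta x,x)=m\,b(x,x)$. As $m$ is odd or divisible by $4$, we get
$\beta_b(x,x)=0$. Moreover, $\beta_b(x,\cdot)=0$ for $x\in(1-T)X$. So
$\beta_b$ is an alternating form on $V$. For surjectivity, let
$\varphi:R\to\Z$ be the coefficient of $T^{m-2}$ in the basis
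$1,T,\ldots,T^{m-2}$, and let a bar denote the involution
$T\mapsto T^{-1}$ of $R$. The form
\[
b(x,x'):=\varphi\bigl(x_1\overline{x_2'}\bigr)
        +\varphi\bigl(x_1'\overline{x_2}\bigr)
\]
lies in $B^\Gamma$. On the standard basis of $R^3$ it has
$\beta_b(e_1,e_2)=\varphi(\theta)=1$ and $\beta_b(e_3,\cdot)=0$.
Permuting the indices proves the claim.

Take the basis $b_1,\ldots,b_r$ of Lemma~\ref{fix}. By the claim, we
can assume that $\beta_{b_1},\beta_{b_2},\beta_{b_3}$ are non-zero. The
radical of each of them is a line in $V$. Since $V$ has $p^2+p+1>3$
lines, there is an $x\in X$ whose image lies in none of these three.
The linear forms $\beta_{b_i}(x,\cdot)$, for $i=1,2,3$, are then
non-zero. They all vanish on $x$, so they are linearly dependent.

Write $n=p^cn'$ with $n'$ prime to $p$. Then $c<a$. Set
$y:=\theta x/p^{c+1}$. We have $(1-T)y=p^{a-c-1}x\in X$, so
Lemma~\ref{fix} applies to $y$. But
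\[
nb_iy=\frac{n'}{p}\,b_i(\theta x,\cdot).
\]
So $nb_1y$, $nb_2y$ and $nb_3y$ are elements of order $p$ in
$X_\Q^*/X^*$ which are dependent over $\F_p$. This contradicts the
lemma.
\end{proof}

\section{Proof of Theorem~\ref{suf}}\label{ssuf}

Here I prove the first assertion of the theorem. The second is
Proposition~\ref{two} below. I use the following result, in the
terminology of \cite{AK,ALT}.

\begin{theorem}[{Adiprasito--Liu--Temkin \cite[Theorem 2.7]{ALT}}]
\label{alt}
Let $\mathsf X\to\mathsf B$ be a map of finite rational conical
polyhedral complexes. Then there are a complex $\mathsf B'$, obtained
from $\mathsf B$ by a projective subdivision followed by passage to
sublattices of finite index, and a projective subdivision $\mathsf X'$
of $\mathsf X\times_{\mathsf B}\mathsf B'$, with the following
properties. Every cone of $\mathsf X'$ or $\mathsf B'$ is generated by
a basis of its lattice. Every cone of $\mathsf X'$ maps onto a cone of
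$\mathsf B'$, and the map on their lattices is surjective.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{suf}]
\emph{Step 1.} Start with any admissible pair for $s=1$; these exist by
\cite[Ch.~VI, \S1]{FC}. Use the lattices of level $1$, and take the
barycenter of a cone to be the sum of its primitive generators.
Subdivide the fan on $C$ barycentrically twice. Intersect the fan on
$\tC$ with the inverse images of the new cones, and then subdivide it
barycentrically twice. In a barycentric subdivision, the rays of a cone
come from cones of distinct dimensions. It follows that no two points
of a cone are equivalent under the group, and this remains true in any
further subdivision. The quotients by $\tG$ and $G$ are thus finite
conical complexes, with a map between them.

Apply Theorem~\ref{alt} to this map and pull back. We get invariant
simplicial fans $\Sigma_1$ and $\tS_1$, together with an invariant
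choice of a non-zero vector $e\in B$ on each ray of $\Sigma_1$. Each
cone $\tau\in\tS_1$ maps onto a cone $\sigma_1\in\Sigma_1$, and it is
generated by vectors $(e,v)$ with $v\in X^*$. If $N_{\sigma_1}$ is the
lattice spanned by the chosen vectors $e$ in $\sigma_1$, then these
generators form a basis of the intersection of $N_{\sigma_1}\oplus X^*$
with the span of $\tau$.

Let $\Sigma$ be an invariant projective subdivision of $\Sigma_1$ which
is smooth for $B$. It is obtained by resolving the finite complex
$\Sigma_1/G$ as in \cite{KKMS}, and it is smooth for $nB$ for every
$n$. There are finitely many orbits of rays. So we can choose $n_0$
such that $n_0w\in N_{\sigma_1}$ whenever $w\in B$ lies on a ray of
$\Sigma$ contained in a cone $\sigma_1\in\Sigma_1$. Fix a multiple $n$
of $n_0$ and an integer $s\geq 1$.

\emph{Step 2.} Index the orbits of rays of $\Sigma$, $\Sigma_1$ and
$\tS_1$ by $l$, $\rho$ and $r$ respectively. Let $t_l$ be the function
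on $C$ which is linear on the cones of $\Sigma$, is $1$ on the
$N$-primitive generators in the orbit $l$, and is $0$ on all other
rays. Define $\lambda_\rho$ and $x_r$ in the same way, using the
generators $e$ and $(e,v)$. These functions are continuous and
invariant. On each cone of the relevant fan, those which are not
identically zero are the coordinates. Writing $\rho(r)$ for the orbit
under $r$, we have
\[
\lambda_\rho\circ f=\sum_{\rho(r)=\rho}x_r,\qquad
\lambda_\rho=\sum_l a_{\rho l}\,t_l\quad\text{with }
a_{\rho l}\in\Z_{\geq0}.
\]
Choose a total order on the orbits $r$. For $1\leq j\leq s$, put
\[
y_{jr}(b,u_1,\ldots,u_s):=\sum_{r'\geq r,\ \rho(r')=\rho(r)}
x_{r'}(b,u_j).
\]

Let $\sigma\in\Sigma$, let $\sigma_1$ be the smallest cone of
$\Sigma_1$ containing it, and let $\tau_1,\ldots,\tau_s\in\tS_1$ be
cones mapping onto $\sigma_1$. The cones
\[
P=\{(b,u_1,\ldots,u_s): b\in\sigma,\ (b,u_j)\in\tau_j\}
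\]
form a $\tG$-invariant fan on $\tC$ with finitely many orbits. Suppose
$r_0<\cdots<r_k$ are the orbits of the rays of $\tau_j$ which lie over
a ray of $\sigma_1$ in the orbit $\rho$. Then, on $P$,
\begin{equation}\label{chain}
\lambda_\rho=y_{jr_0}\geq y_{jr_1}\geq\cdots\geq y_{jr_k}\geq0 .
\end{equation}
Call $y_{jr_1},\ldots,y_{jr_k}$ the \emph{free} variables. Every other
$y_{jr}$ agrees on $P$ with a free variable, with $\lambda_{\rho(r)}$
or with $0$. By Step 1, the free variables and the non-zero $t_l$ are
integral coordinates for the intersection of $\tN$ with the span of
$P$. In these coordinates, $P$ is defined by \eqref{chain} and
$t_l\geq0$.

\emph{Step 3.} It remains to subdivide the cones $P$. I use a version
of the staircase triangulation (compare \cite[Ch.~III]{KKMS} and
\cite[\S3]{ALT}). For each $\rho$, divide $[0,\lambda_\rho]$ into
consecutive intervals, in a fixed order, so that $a_{\rho l}$ of them
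have length $t_l$. Such an interval has the form $J=[c_J,c_J+t_l]$,
where $c_J$ is a fixed integral combination of the functions $t$. Call
$l$ its \emph{label}.

First cut the fan of Step 2 according to the signs of all the functions
$y_{jr}-c_J$, where $J$ is an interval for $\rho(r)$. The continuous
functions
\[
z_{jrJ}:=\min\bigl(\max(y_{jr}-c_J,0),\,t_l\bigr),
\qquad l\text{ the label of }J,
\]
are then linear on each cone. Cut again according to the signs of all
differences of two functions $z$ with the same label. Each time we have
used finitely many invariant continuous functions which are linear on
cones. So the result is a $\tG$-invariant fan $\tS$ with finitely many
orbits.

Consider a cone of $\tS$ which has full dimension in some $P$. On its
relative interior, each free variable $y$ lies in the interior of one
interval $J$. Replacing $y$ by the offset $y-c_J$ gives new integral
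coordinates. Each function $z$ with label $l$ is equal to $0$, to $t_l$
or to one of these offsets, so the second cut totally orders the
offsets with a given label. The choice of the intervals and of these
orders decides the inequalities \eqref{chain}. The cone is therefore
defined by one chain
\[
0\leq z_1\leq z_2\leq\cdots\leq t_l
\]
for each ray of $\sigma$, different chains involving disjoint sets of
coordinates. Such a cone is generated by a lattice basis. Each
generator has one $t_l$ equal to $1$ and the others equal to $0$, so it
maps to a primitive generator of $\sigma$. Every cone of $\tS$ is a
face of one of these. Hence $(\Sigma,\tS)$ is semistable at level $n$.
\end{proof}

\begin{remark}
The fan $\Sigma$ depends neither on $n$ nor on $s$. All of the
subdivisions above are projective; in Step 3, the sum of the absolute
values of the cutting functions is the required convex function. So,
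if we start from a projective compactification and take $n\geq3$, we
obtain a semistable morphism of smooth projective varieties.
\end{remark}

\section{Proof of Theorem~\ref{big}}\label{sbig}

Set $d:=g(g+1)/2$. The group $\F_2^d$ acts on $\CC^d$ by changing the
signs of the coordinates $r_1,\ldots,r_d$. The \emph{weight} of an
element is the number of signs it changes. The following lemma is a
standard discrepancy estimate.

\begin{lemma}\label{disc}
Let $H\subset\F_2^d$ be a subgroup with no element of weight $1$, and
let $h\in H$ have weight $w$. Let $D'\subset\CC^d$ be a polydisc
centered at $0$, and let $\mu:Z\to Y:=D'/H$ be a proper bimeromorphic
map from a complex manifold. Then $\dim\mu^{-1}(0)\geq w/2$.
\end{lemma}

\begin{proof}
We can assume that $w>0$ and that $h$ changes the signs of
$r_1,\ldots,r_w$. The age of an element of $H$ is half its weight, so
every non-trivial element has age at least $1$. By the Reid--Tai
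criterion \cite[(4.11)]{Re}, $Y$ has canonical singularities. Hence the
invariant form $\omega:=(dr_1\wedge\cdots\wedge dr_d)^{\otimes2}$ pulls
back to a holomorphic bicanonical form on $Z$.

Set $v_i:=1/2$ for $i\leq w$ and $v_i:=1$ for $i>w$. The formula
\[
\psi(\lambda,a_2,\ldots,a_d):=
(\lambda^{v_1},\lambda^{v_2}a_2,\ldots,\lambda^{v_d}a_d)
\]
defines a holomorphic map from a small polydisc to $Y$, because the two
choices of $\lambda^{1/2}$ differ by $h$. The form $\psi^*\omega$
vanishes along $E:=\{\lambda=0\}$ to order exactly
$2(\sum v_i-1)=2(d-w/2-1)$.

As $\mu$ is proper, $\psi$ lifts to a holomorphic map $\phi$ to $Z$
near a general point of $E$. This lift sends $E$ into $\mu^{-1}(0)$. If
$e:=\dim\mu^{-1}(0)$, then the differential of $\phi$ has rank at most
$e+1$ along $E$. So its determinant vanishes along $E$ to order at
least $d-e-1$, and $\psi^*\omega=\phi^*\mu^*\omega$ vanishes to order
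at least $2(d-e-1)$. Thus $e\geq w/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{big}]
Pick a $d$-dimensional cone in the fan defining $\overline{\cA}_{g,n}$.
Its generators $Q_1,\ldots,Q_d$ form a basis of $nB$. It gives an
\'etale chart $D\to\overline{\cA}_{g,n}$, where $D$ is a polydisc with
coordinates $t_1,\ldots,t_d$, and the inverse image of $\cA_{g,n}$ is
$D^*:=\{t_1\cdots t_d\neq0\}$. The abelian variety over $t\in D^*$ is
the quotient of the torus $X^*\otimes\CC^*$ by the image of the
injective homomorphism
\[
q_t:X\to X^*\otimes\CC^*,\qquad q_t(x)=\prod_i t_i^{Q_ix}.
\]

Let $W$ be the pullback of $\overline W$ to $D$. It is a complex
manifold, proper over $D$, and the inversion extends to an involution
$\iota$ of $W$ over $D$. For $n>1$ this is our hypothesis. For $n=1$,
the inversion is an automorphism of the map $D^*\to\cA_{g,1}$. This
automorphism extends to one of $D\to\overline{\cA}_{g,1}$, because $D$
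is normal and the stack has finite inertia. It therefore acts on $W$.

Since $n$ is odd, each $Q_i$ is non-zero modulo $2$. So it is non-zero
on at least $2^{g-1}$ of the $2^g-1$ non-zero elements of $X/2X$. By
averaging, there is an $x\in X$ for which the set
\[
I:=\{i: Q_ix\notin2X^*\}
\]
has more than $d/2$ elements. Let $H\subset\F_2^I\subset\F_2^d$ be the
kernel of
\[
\F_2^I\to X^*/2X^*,\qquad \epsilon\mapsto\sum_{i\in I}\epsilon_iQ_ix .
\]
It has no element of weight $1$, and $\dim H\geq|I|-g$. The group $H$
projects isomorphically onto some set of $\dim H$ coordinates. So it
contains an element of weight
\begin{equation}\label{weight}
w\geq|I|-g>\frac d2-g=\frac{g(g-3)}4 .
\end{equation}

Let $D'\to D$ be the cover given by $r_i^2=t_i$ for $i\in I$ and
$r_i=t_i$ for $i\notin I$. Over $D^*$, the point
\[
z(r):=\prod_{i\in I}r_i^{Q_ix}\prod_{i\notin I}r_i^{Q_ix/2}
\]
satisfies $z(r)^2=q_t(x)$, so it is a $2$-torsion point of the fiber.
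An element $\epsilon\in\F_2^I$ multiplies it by
$(-1)^{\sum\epsilon_iQ_ix}$. As $q_t(X)$ is torsion-free, this factor
is a period only if $\epsilon\in H$. Set $Y:=D'/H$, and let $Y^*$ be
its part over $D^*$. Then $r\mapsto(z(r),0,\ldots,0)$ identifies $Y^*$
with a connected component of the fixed locus of $\iota$ over $D^*$.

The fixed locus of $\iota$ in $W$ is a closed submanifold. Let $Z$ be
the connected component containing $Y^*$. The part of $Z$ over $D^*$ is
the complement of a proper analytic subset, so it is connected and
dense. Hence it equals $Y^*$. By Riemann's extension theorem, the
proper map $Z\to D$ factors through the finite map $Y\to D$. This gives
a proper bimeromorphic map $Z\to Y$. By Lemma~\ref{disc} and
\eqref{weight}, the fiber of $Z$ over $0\in D$ has dimension greater
than $g(g-3)/8$, and so does the fiber of $W$. For $g\geq8s+3$ this
exceeds the relative dimension $sg$ of $\pi$.
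\end{proof}

\section{Examples}\label{exs}

\subsection*{Elliptic curves and abelian surfaces}

The next proposition completes the proof of Theorem~\ref{suf}. It may
well be known to experts. The rhombus tiling on which it is based is
familiar from compactified Jacobians of genus $2$ curves \cite{OS}.

\begin{proposition}\label{two}
For $g\leq2$ and all $s$ and $n$, there is an admissible pair which is
semistable at level $n$.
\end{proposition}

\begin{proof}
Let $g=2$. Choose $a_1,a_2,a_3\in X^*$ with sum zero, any two of which
form a basis. The forms $a_i^2:=a_i\otimes a_i$ are a basis of $B$. For
$I\subset\{1,2,3\}$, let $\sigma_I$ be the cone generated by the
$a_i^2$ with $i\in I$. The $G$-translates of the $\sigma_I$ form the
classical Voronoi fan $\Sigma$.

Set $K_I:=\R^I$ if $|I|\leq2$. If $|I|=3$, let $K_I\subset\R^3$ be the
union of the squares of the cubical grid all of whose vertices satisfy
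$|c_1+c_2+c_3|\leq1$. This is the boundary of the union of the orthants
$v+\R^3_{\geq0}$, taken over the $v\in\Z^3$ with $v_1+v_2+v_3=-1$. So
it meets every line with a strictly positive direction vector exactly
once. It follows that, for every $I$ and all $t_i>0$, the map
\[
c\mapsto\sum_{i\in I}c_it_ia_i
\]
is a bijection from $K_I$ to $b(X_\R)$, where
$b=\sum_{i\in I}t_ia_i^2$. Indeed, when $|I|=3$ its kernel on $\R^3$ is
spanned by $(1/t_1,1/t_2,1/t_3)$.

Write $c_{ij}$, with $i\in I$ and $1\leq j\leq s$, for the coordinates
on $(\R^I)^s$. Cut this space along the hyperplanes
$c_{ij}\in\frac1n\Z$ and $c_{ij}-c_{ij'}\in\frac1n\Z$. The cells are
products $\Delta=\prod_{i\in I}\Delta_i$, where $n\Delta_i$ is a
unimodular simplex in $\R^s$, and $K_I^s$ is a union of cells. To a
cell $\Delta\subset K_I^s$ attach the cone generated by the vectors
\begin{equation}\label{gens}
(na_i^2,\ nv_1a_i,\ \ldots,\ nv_sa_i),\qquad
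i\in I,\ v\text{ a vertex of }\Delta_i .
\end{equation}
For each $j$, at most two of the $c_{ij}$ are non-constant on $\Delta$,
and any two of the $a_i$ form a basis of $X^*$. Hence the vectors
\eqref{gens} are part of a basis of $\tN$. They map to primitive
generators of $\sigma_I$. A face of the cone is obtained by omitting
some factors $\Delta_i$ and replacing the others by faces, so it is a
cone of the same kind. By the bijection above, the relative interiors
of the cones attached to $K_I^s$ partition $f^{-1}(\sigma_I^\circ)$.

An element $x\in X$ translates $\R^I$ by $(a_i(x))_{i\in I}$. This
vector is integral, and its coordinates have sum zero if $|I|=3$. An
element of $G$ carrying $\sigma_I$ to $\sigma_{I'}$ permutes the
relevant $a_i$ up to sign, with all signs equal if $|I|=3$. Both
operations respect the sets $K_I^s$ and their cells. So the
$G$-translates of our cones form a $\tG$-invariant fan $\tS$, with
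finitely many orbits, and $(\Sigma,\tS)$ is semistable. For $g=1$, use
the same construction with $I\subset\{1\}$.
\end{proof}

\subsection*{Abelian threefolds}

The obstruction is easy to see on the principal Voronoi cone for $g=3$
and $n=1$. Take $X=\Z^4/\Z(1,1,1,1)$ and $a_{ij}:=x_i-x_j$. The six
forms $a_{ij}^2$ generate the cone and are a basis of $B$. Evaluating
them on $x=(1,1,0,0)$ gives the four non-zero vectors $a_{13}$,
$a_{14}$, $a_{23}$ and $a_{24}$. Modulo $2$, the only relation among
these is that their sum is zero. So the cover $Y$ of
Section~\ref{sbig} is locally $(\CC^4/{\pm1})\times\CC^2$. The count
in Section~\ref{snec} shows that, however the cone is subdivided, each
smooth cone of dimension $6$ carries a singular cover for some $x$.

\begin{remark}
Two variants of Question~\ref{q} are not decided here. First, for
$3\leq g\leq 8s+2$, I do not know whether $\pi$ has a flat regular
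compactification over $\overline{\cA}_{g,1}$ whose total space is not
toroidal. Second, for $n\geq3$ one can weaken the admissibility
condition of \cite{FC} by replacing $\GL(X)$ with its congruence
subgroup of level $n$. Theorem~\ref{suf} still applies. But that
subgroup is torsion-free, so the proof of Theorem~\ref{nec} does not,
and I do not know whether every level $n\geq3$ then suffices.
\end{remark}

\end{document}
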